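\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sh}{\mathsf S}
\newcommand{\B}{\mathcal B}

\title[Undecidability of robust Skolem and positivity]{The Robust Skolem and Positivity Problems are Undecidable for Uncertain Recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Skolem and positivity problems ask whether a linear recurrence sequence avoids zero, respectively negative values. Their decidability is open. The robust variants ask the same of every sequence in a given neighbourhood. When only the initial configuration is uncertain, Akshay, Bazille, Genest and Vahanwala showed that these variants are Diophantine hard.

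We let the recurrence be uncertain, though constant in time. We prove that robust Skolem, robust positivity and robust uniform ultimate positivity then become undecidable, at a fixed order. This holds when the coefficients and initial values of a scalar recurrence range over a rational ellipsoid. It holds when every entry of a transition matrix is known up to the same error $\pm\psi$. It also holds when the matrix ranges over a line segment, and in that case one cannot even decide whether some positive tolerance is safe. As consequences, the Orbit Problem with real parameters is undecidable, and so is a threshold problem for Markov chains with one unknown probability.
\end{abstract}

\maketitle

\section{Introduction}

A linear recurrence sequence (LRS) of order $\kappa$ satisfies $u_{n+\kappa}=\sum_{j<\kappa}a_ju_{n+j}$. It is determined by the coefficients $\mathbf a$ and the initial configuration $\mathbf c=(u_0,\dots,u_{\kappa-1})$. The Skolem problem concerns the presence of a zero term, and the positivity problem that of a negative term. Algorithms are known up to order $4$ for the former \cite{MST,Ver} and up to order $5$ for the latter \cite{OW}. Under number-theoretic conjectures, the Skolem problem is decidable at all orders \cite{LOW}.

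The data of a real system are known only approximately. Akshay, Bazille, Genest and Vahanwala \cite{ABGV} therefore introduced \emph{robust} variants, in which $\mathbf c$ ranges over a ball. One can decide whether some ball around $\mathbf c$ is safe. For a given ball, an algorithm would compute Diophantine approximation constants that nobody knows how to compute. Vahanwala \cite{Vah} sharpened this for ellipsoids. These results show that an algorithm would be hard to find, but they do not exclude one.

In practice the recurrence is measured too, and is no more exact than the initial configuration. In this article we ask what happens when it is uncertain. It is chosen once, from a given convex set, and then stays fixed, so every behaviour is an ordinary LRS. We consider three kinds of uncertainty:
\begin{itemize}
\item the transition matrix ranges over a line segment;
\item each entry of the transition matrix is known up to an error $\pm\psi$;
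\item the pair $(\mathbf a,\mathbf c)$ ranges over an ellipsoid.
\end{itemize}
In all three cases we prove that \emph{no algorithm exists}. To our knowledge, these are the first undecidability results for robust variants of the Skolem and positivity problems. Table~\ref{tab} summarises them. They do not settle the exact problems, nor the variants in which only $\mathbf c$ is uncertain.

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
Uncertain data & Given neighbourhood & Some neighbourhood\\
\hline
initial configuration & Diophantine hard \cite{ABGV} & decidable \cite{ABGV}\\
matrix, on a segment & \textbf{undecidable} & \textbf{undecidable}\\
matrix, in a ball & \textbf{undecidable} & not studied here\\
$(\mathbf a,\mathbf c)$, in an ellipsoid & \textbf{undecidable} & see \cite{Neu}\\
\hline
\end{tabular}
\medskip
\caption{Robust Skolem and robust positivity. Our results are in bold.}\label{tab}
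\end{table}

\subsubsection*{Related work}
Neumann \cite{Neu} perturbs both $\mathbf a$ and $\mathbf c$. His algorithms halt on all instances whose answer is locally constant, and the size of the perturbation is not part of the input. Baier et al.\ \cite{Bai} study the point-to-point Orbit Problem with real parameters. They prove it decidable for one parameter and Skolem-hard for more.

Undecidability results for linear systems usually rest on several time indices or on choices made over time. Examples are probabilistic automata \cite{Paz}, control by unions of affine subspaces \cite{Fij}, repeated visits to a hyperplane \cite{KKOW}, and logical theories of LRS \cite{KNO}. Our problems involve one time index, one hyperplane, and no choice after time $0$.

We borrow two ideas. The use of the sine function to reduce from Hilbert's tenth problem goes back to Richardson \cite{Ric} and Wang \cite{Wan}. Making a neighbourhood tangent to the region where the dominant term is positive comes from \cite{ABGV}, where the contact is a single point. We need contact along a whole face or sphere, on which the sequences have a prescribed form. Most of our work goes into arranging this.

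\subsubsection*{Structure of the paper}
Section~\ref{s:pre} gives the preliminaries and Section~\ref{s:res} states the results. Section~\ref{s:test} builds an LRS that tests for integer solutions of an equation. Sections~\ref{s:one}, \ref{s:ball} and \ref{s:ell} prove the three theorems, and Section~\ref{s:con} concludes.

\section{Preliminaries}\label{s:pre}

\subsection{Linear recurrence sequences}
An \emph{instance} of order $\kappa$ is a point $s=(\mathbf a,\mathbf c)\in\R^{2\kappa}$. It defines an LRS $u(s)$ with characteristic polynomial $X^\kappa-\sum_j a_jX^j$. Let $\Sh$ be the shift on sequences. A polynomial $\chi$ \emph{annihilates} $u$ if $\chi(\Sh)u=0$. Sums and products of LRS are LRS.

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the maximum absolute row sum of a matrix. If $\|M\|,\|M'\|\le\sigma-1$, then
\begin{equation}\label{e:lip}
\|M^n-M'^n\|\le n(\sigma-1)^{n-1}\|M-M'\|\le\sigma^n\|M-M'\|.
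\end{equation}
Affine maps have rational coefficients. A \emph{trigonometric polynomial} in $\alpha$ is a rational linear combination of the functions $\cos\langle\nu,\alpha\rangle$ and $\sin\langle\nu,\alpha\rangle$, with $\nu$ an integer vector.

\subsection{Three classical theorems}

\begin{thm}[Davis, Putnam, Robinson, Matiyasevich; see \cite{Mat}]
There are $r,d\ge1$ for which the following problem is $\Sigma^0_1$-complete: given an integer polynomial $P$ in $r$ variables, of degree at most $d$, does $P$ have a zero in $\Z^r$?
\end{thm}

We fix $r$ and $d$. The polynomial $P$ is the input of all our reductions, and a ``zero of $P$'' is an integer zero. We put $P^{\rm h}(X_0,\dots,X_r)=X_0^dP(X_1/X_0,\dots,X_r/X_0)$.

\begin{thm}[Tarski \cite{Tar}]
The first-order theory of the ordered field $\R$ is decidable.
\end{thm}

We often choose a constant that bounds a semialgebraic function, or its derivatives, on a compact semialgebraic set. Such a requirement is a first-order sentence, so a suitable rational constant can be found by search. All constants in our constructions are computable from $P$ in this way.

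\begin{thm}[Kronecker]\label{t:kro}
Let $\pi,\varphi_0,\dots,\varphi_r$ be linearly independent over $\Q$, and let $N$ run through an infinite arithmetic progression. Then every point of $\R^{r+1}$ is the limit of a subsequence of $(\tan N\varphi_0,\dots,\tan N\varphi_r)$.
\end{thm}

\section{Robust Skolem and Positivity for Uncertain Recurrences}\label{s:res}

A \emph{family} consists of a convex semialgebraic set $\mathcal N$ and an LRS $u(s)$ for each $s\in\mathcal N$. Each term $u_n(s)$ is a computable rational polynomial in $s$. The following problems are those of \cite{ABGV}, stated for families.

\begin{defi}
Given a family,
\begin{itemize}
\item \emph{robust Skolem} asks whether $u_n(s)\ne0$ for all $s\in\mathcal N$ and all $n$;
\item \emph{robust positivity} asks whether $u_n(s)\ge0$ for all $s\in\mathcal N$ and all $n$;
\item \emph{robust uniform ultimate positivity} asks whether there is $N$ such that $u_n(s)\ge0$ for all $s\in\mathcal N$ and all $n>N$.
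\end{itemize}
\end{defi}

By Tarski's theorem, the first two problems lie in $\Pi_1^0$. We show that all three are $\Pi^0_1$-hard, so the first two are $\Pi_1^0$-complete.

\begin{thm}\label{t:one}
The three problems are $\Pi_1^0$-hard, at a fixed order, for each of the following kinds of family with one parameter $t\in[0,1]$:
\begin{enumerate}
\item LRS whose coefficients and initial values are given polynomials in $\Q[t]$;
\item the sequences $((A_0+tA_1)^n)_{11}$, for given rational matrices $A_0,A_1$.
\end{enumerate}
So are the $\exists$-robust variants, which ask whether the property holds on $[0,\psi]$ for some $\psi>0$.
\end{thm}

\begin{cor}\label{c:app}
The following problems are undecidable in a fixed dimension $k$.
\begin{enumerate}
\item Given a matrix $M$ and vectors $x,y$ whose entries are rational polynomials in $k$ real parameters, is $M^nx=y$ for some $n$ and some value of the parameters?
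\item Given two positive rational stochastic matrices $S_0,S_1$ and a rational initial distribution, does state $1$ have probability at least $1/k$ at all times in every chain $(1-t)S_0+tS_1$ with $t\in[0,1]$?
\end{enumerate}
\end{cor}

In Theorem~\ref{t:one} the perturbation is highly structured. Our two main results concern full-dimensional neighbourhoods, in which every coordinate can move.

\begin{thm}\label{t:ball}
The three problems are $\Pi_1^0$-hard, in a fixed dimension, for the following families. The input is a rational matrix $A$, rational vectors $x,f$ and a rational $\psi>0$. The sequences are $f^TM^nx$, where $M$ ranges over the ball $\max_{i,j}|M_{ij}-A_{ij}|\le\psi$. The same holds for open balls.
\end{thm}

A \emph{rational ellipsoid} is a set $\{s:(s-s_0)^T\Sigma(s-s_0)\le1\}$, where $s_0$ and $\Sigma$ are rational and $\Sigma$ is positive definite.

\begin{thm}\label{t:ell}
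There is an order $\kappa$ such that the three problems are $\Pi_1^0$-hard when the instance $(\mathbf a,\mathbf c)$ ranges over a given rational ellipsoid in $\R^{2\kappa}$. The same holds for open ellipsoids. One may require $a_0\neq0$ on the whole ellipsoid.
\end{thm}

Call a family \emph{safe} if all terms of all its sequences are strictly positive. Call it \emph{sign-changing} if, for infinitely many $n$, the function $u_n$ takes both signs on $\mathcal N$. A safe family has all three properties. A sign-changing family has none, by the intermediate value theorem. Both notions pass from a closed convex set with non-empty interior to that interior. It therefore suffices to compute from $P$ a family that is safe if $P$ has no zero, and sign-changing otherwise.

\section{A recurrence that tests for integer solutions}\label{s:test}

\subsection{Intuition}
A characteristic root $e^{i\alpha}$ makes $k\approx n\alpha/2\pi$ turns in $n$ steps. The LRS $1-\cos n\alpha$ detects whether the last turn is complete. When $\alpha$ is small, the LRS $n\sin\alpha$ reads off the value $2\pi k$. Thus uncertain angles act as integer unknowns. We work with homogeneous equations so that the factor $2\pi$ cancels.

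\subsection{The test}
Let $Q\in\Z[X_0,\dots,X_m]$ be homogeneous of degree $D\ge1$, and let $e\ge1$. Let $T_e(\phi)$ be the Taylor polynomial of $\arcsin$ of degree less than $e$, evaluated at $\sin\phi$. In particular $T_1=0$. For $n\ge 0$ and $\alpha\in[-\pi,\pi]^{m+1}$ put
\[
x_j=n\sin\alpha_j-T_e(n\alpha_j),\qquad
\Phi=\sum_{j=0}^m\Big(n^2(1-\cos\alpha_j)^3+(1-\cos n\alpha_j)^e\Big).
\]
Let $k_j$ be an integer nearest to $n\alpha_j/2\pi$.

\begin{lem}\label{l:near}
There is an integer $C_e\geq1$, depending only on $e$, with $|x-2\pi k|^2\le C_e\Phi$.
\end{lem}

\begin{proof}
Put $\phi_j=n\alpha_j-2\pi k_j\in[-\pi,\pi]$. Then
\[x_j-2\pi k_j=n(\sin\alpha_j-\alpha_j)+(\phi_j-T_e(\phi_j)).\]
On $[-\pi,\pi]$ we have $|\sin\theta-\theta|\le|\theta|^3/6$, $\theta-T_e(\theta)=O(|\theta|^e)$ and $\theta^2\le5(1-\cos\theta)$. The claim follows by squaring and summing.
\end{proof}

Choose an integer $C_Q\ge1$ such that $|Q(y)-Q(y')|\le C_Q(1+|y|^2)^{D/2}|y-y'|$ whenever $|y-y'|\le1$. Define
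\[
\Psi=C_eC_Q^2(1+|x|^2)^D\Phi,\qquad
F_n(\alpha)=4\big(\Psi+Q(x)^2+(x_0-6)^2-1\big).
\]

\begin{lem}\label{l:test}\hfill
\begin{enumerate}
\item If $F_n(\alpha)<0$, then $k_0=1$ and $Q(k)=0$.
\item Suppose that along a sequence of pairs $(n,\alpha)$ we have $k_0=1$, $Q(k)=0$ and $\Psi\to0$. Then eventually $F_n(\alpha)<-3$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\Psi\le1$, then Lemma~\ref{l:near} shows that $|x-2\pi k|$ and $|Q(x)-Q(2\pi k)|$ are both at most $\sqrt\Psi$.

In case (1), each of $\Psi$, $|Q(x)|$ and $|x_0-6|$ is less than $1$. Hence $|2\pi k_0-6|<2$ and $(2\pi)^D|Q(k)|<2$. Since $k_0$ and $Q(k)$ are integers, the claim follows.

In case (2), $F_n(\alpha)$ tends to $4((2\pi-6)^2-1)<-3$.
\end{proof}

For fixed $\alpha$, the sequence $F(\alpha)$ is an LRS. Indeed, it is a linear combination of sequences $n^le^{in\langle\nu,\alpha\rangle}$ with $l<\mu$ and all $|\nu_j|\le\mu$, where $\mu$ depends only on $m,D,e$. It is annihilated by $\prod_\nu(X-e^{i\langle\nu,\alpha\rangle})^\mu$. The coefficients of this polynomial, and the terms $F_n(\alpha)$, are trigonometric polynomials in $\alpha$.

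\section{Proof of Theorem~\ref{t:one}}\label{s:one}

\subsection{Intuition}
With one parameter $t$ the angles are no longer independent. We take them to be roughly consecutive powers of $t$. For $t=1/q$, the numbers of turns are then successive truncations of one number written in base $q$. Its digits can be chosen freely, and they serve as the unknowns.

\subsection{Formalising the proof}
Theorem~\ref{t:one} follows from the next proposition.

\begin{prop}\label{p:one}
From $P$ one can compute a family $u(t)$ of either kind in Theorem~\ref{t:one}, of order depending only on $r,d$, with these properties. If $P$ has no zero, then $u_n(t)\ge1$ for all $n$ and all $t\in\R$. Otherwise the family is sign-changing on $[0,\psi]$ for every $\psi>0$.
\end{prop}

\begin{proof}
Apply Section~\ref{s:test} with $m=r+1$, $D=2d$, $e=mD+1$ and
\[Q=P^{\rm h}(X_0^2,\ X_0X_2-X_1X_1,\ X_0X_3-X_1X_2,\ \dots,\ X_0X_{r+1}-X_1X_r).\]
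Put $J=2m+e$ and $\alpha_j(t)=2\arctan(t^{J-j})$ for $0\le j\le m$. An integer vector $k$ with $k_0=1$ and $Q(k)=0$ yields a zero of $P$. So if $P$ has no zero, then $F_n(\alpha(t))\ge0$ for all $n$ and $t$.

Now let $(b_1,\dots,b_r)$ be a zero of $P$, and let the integer $q$ tend to infinity. Put
\[k_0=1,\quad k_1=q,\quad k_{j+1}=qk_j+b_j\quad(1\le j\le r),\qquad \beta=1+\sum_{i=1}^rb_iq^{-i-1}.\]
Then $Q(k)=0$, and $\beta q^j=k_j+O(1/q)$ for $0\le j\le m$. Take $t=1/q$ and $n=\lfloor\pi\beta q^J\rfloor$. Since $\alpha_j=2q^{j-J}+O(q^{3(j-J)})$, we get
\[n\alpha_j=2\pi\beta q^j+O(q^{j-J})+O(q^{3j-2J})=2\pi k_j+O(1/q).\]
For large $q$, the $k_j$ are therefore the nearest integers of Section~\ref{s:test}. Moreover $|x|=O(q^m)$ and $\Phi=O(q^{6m-4J})+O(q^{-2e})=O(q^{-2e})$. Hence $\Psi=O(q^{-2})$, and $F_n(\alpha(1/q))<-3$ for large $q$. On the other hand, $F_n(\alpha(0))=140$ for all $n$.

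Let $\Delta(t)=\prod_j(1+t^{2(J-j)})\ge1$. The functions $\cos\alpha_j(t)$ and $\sin\alpha_j(t)$ lie in $\Q[t,1/\Delta]$. So the LRS $F(\alpha(t))+1$ has coefficients and initial values in this ring. For a suitable $h$ depending only on $r,d$, the LRS
\[u_n(t)=\Delta(t)^{h(n+1)}\big(F_n(\alpha(t))+1\big)\]
has coefficients and initial values in $\Q[t]$. This is the family of the first kind.

For the second kind, let $M(t)$ be the companion matrix and $\mathbf c(t)$ the initial configuration of $u(t)$. Put
\[M'(t)=\begin{pmatrix}0&0\\ \mathbf c(t)&M(t)\end{pmatrix},\]
so that $u_n(t)$ is a fixed entry of $M'(t)^{n+1}$. Let $\ell-1$ be a bound on the degree of $M'$. Then $M'(t)$ is the composite of $\ell$ linear maps, each affine in $t$:
\[y\mapsto(y,ty)\mapsto\dots\mapsto(y,ty,\dots,t^{\ell-1}y)\mapsto M'(t)y.\]
Let these maps act cyclically on the direct sum of their domains. This gives a matrix $A_0+tA_1$, a start vector and an output functional. The output is $u_n(t)$ at time $\ell(n+1)$, and $0$ at all other times. Add a constant block that outputs $1$ at those other times and $0$ at the times $\ell(n+1)$. The output at time $0$ is now $1$. So a rational change of basis turns the start vector and the functional into the first basis vector and the first coordinate.
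\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:app}]
For (1), take the matrix $M(t)$, the start vector $\mathbf c(t)$ and the target $(0,y_1,\dots,y_{\kappa-1})$, where the $y_i$ are new parameters. The target is reachable exactly when some $u_n(t)$ vanishes.

For (2), we use a standard embedding (compare \cite{AAOW}). Let $A(t)=A_0+tA_1$ have size $k-1$, and let $\mathbf 1\in\R^k$ be the all-ones vector. Let $L$ be the identity matrix of size $k-1$ with a last row of entries $-1$ appended. Let $L'$ be the left inverse of $L$ with $L'\mathbf 1=0$. For a small rational $\eta>0$, the matrix $S_t=\frac1k\mathbf 1\mathbf 1^T+\eta LA(t)L'$ is positive and doubly stochastic on $[0,1]$, and $\frac1k\mathbf 1+\eta Le_1$ is a distribution. After $n$ steps from it, state $1$ has probability $\frac1k+\eta^{n+1}(A(t)^n)_{11}$.
\end{proof}

\section{Proof of Theorem~\ref{t:ball}}\label{s:ball}

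\subsection{Intuition}
In a ball the entries vary independently, whereas the parameter $t$ occurs in many entries at once. We first replace $t$ by a freely varying block $Y$. We add a fast-growing term that is positive unless $Y$ is a scalar matrix. We then let all the other entries vary, and add two still faster terms. These are positive unless each of those entries sits at a chosen end of its interval.

\subsection{From a segment to a free block}
Let $A_0+tA_1$ be the matrix of Proposition~\ref{p:one}. In this section $m$ denotes its size, and $a_n(t)=((A_0+tA_1)^n)_{11}$.

\begin{lem}\label{l:block}
One can compute a rational matrix $A$, rational vectors $x,f$, an integer $M\ge1$, and disjoint sets $I,J$ of $m+1$ indices each, with the following properties. For a real matrix $Y=(y_{ij})_{0\le i,j\le m}$, let $A[Y]$ be $A$ with $Y$ added to its $I\times J$ block, and put $U_N(Y)=f^TA[Y]^Nx$.
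\begin{enumerate}
\item $U_{Mn}(t\,\mathrm{Id})=a_n(t)$.
\item If $P$ has no zero and all $|y_{ij}|\le1$, then $U_N(Y)\ge\frac12$ for all $N$.
\item For $i\in I$ and $j\in J$, neither $(f^TA^Ne_i)_N$ nor $(e_j^TA^Nx)_N$ is identically zero.
\end{enumerate}
The size of $A$ depends only on $m$.
\end{lem}

\begin{proof}
We describe sequences by their generating series in $z$, and write $V_N$ for the coefficient of $z^N$ in a series $V$.

\emph{Measuring the distance to scalar matrices.} Let $v=(1,z^{m+1},\dots,z^{2m})^T$, indexed by $0,\dots,m$. Define linear maps $Es=(0,s)$ and $(\Pi y)_i=y_i-v_iy_0$ for $1\le i\le m$. Then $\Pi E=\mathrm{Id}$ and $\Pi v=0$. Put
\[t=y_{00},\qquad \widetilde Y=\Pi YE,\qquad\delta=\Pi Yv,\qquad \epsilon^2=\sum_{i=1}^m\int_0^1\delta_i(z)^2\,dz,\]
with $\epsilon\ge0$. The polynomial $\delta_i$ has degree at most $4m$. Its coefficients are $y_{i0}$ at $z^0$, then $y_{ij}-[i=j]t$ at $z^{m+j}$, and $-y_{0j}$ at $z^{2m+i+j}$, for $1\le j\le m$. Hence $\epsilon$ is comparable to $\|Y-t\,\mathrm{Id}\|$.

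\emph{The system.} Put $T=8m+1$, $d_i=T(m+i)$ and $M=2Tm+8m+3$. Define
\begin{gather*}
b=(\mathrm{Id}-z^MA_0)^{-1}e_1,\qquad G=z^M(\mathrm{Id}-z^MA_0)^{-1}A_1,\\
h_i=z^{d_i},\qquad g_i=\sum_{l=0}^{8m}\frac{z^{M-1-d_i-l}}{l+1}\quad(1\le i\le m),\qquad
\tau_0=\frac{\lambda z}{1-(\nu z)^M}.
\end{gather*}
The positive integers $\lambda,\nu$ are chosen below. With $c^T=e_1^TG+g^T$, consider the equations
\[
\xi=Es+v\tau,\qquad o=\Pi Y\xi,\qquad s=b+Go,\qquad\tau=\tau_0+h^To,\qquad V=b_1+c^To .
\]
Put $\eta=zY\xi$. Then
\[\xi=Eb+v\tau_0+(EG+vh^T)z^{-1}\Pi\eta,\qquad V=b_1+c^Tz^{-1}\Pi\eta.\]
All coefficients here are rational functions over $\Q$, and $G,h,g$ are divisible by $z^2$. So $\xi$ and $V$ are obtained from past values of $\eta$ by a finite linear memory, whose size can be taken to depend only on $m$. The only other update is $\eta_{N+1}=Y\xi_N$. This gives a system $A[Y]$ with output $V$, in which $I$ indexes $\eta$ and $J$ indexes $\xi$.

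\emph{Properties (1) and (3).} If $Y=t\,\mathrm{Id}$, then $o=ts$ and $s=\sum_n(A_0+tA_1)^ne_1z^{Mn}$. No exponent of $g$ is divisible by $M$, so $V_{Mn}=a_n(t)$.

Let $Y=0$. Then $\xi=Eb+v\tau_0$. Each entry is non-zero, because $b$ is a series in $z^M$ and $v_j\tau_0$ is not. A unit initial value of $\eta_i$ produces the output $z^{-1}c^T\Pi e_i$. Modulo $z^M$, the series $c^T\Pi e_i$ equals $g_i$ for $i\ge1$, and $-\sum_{j\ge1}v_jg_j$ for $i=0$. Neither is zero modulo $z^M$.

\emph{Property (2).} We have $o=\widetilde Ys+\delta\tau$. With $\Gamma=(\mathrm{Id}-\widetilde YG)^{-1}$, solving the equations gives
\[V=V^0+\frac{\lambda W}{1-(\nu z)^M},\qquad W=\frac{z\,c^T\Gamma\delta}{1-h^T\Gamma\delta},\]
where $V^0$ is the output for $\lambda=0$. Neither $V^0$ nor $W$ depends on $\lambda$ or $\nu$. All denominators equal $1$ at $z=0$. So there is an integer $\sigma\geq2$ such that they do not vanish for $|z|\le1/\sigma$ and $|y_{ij}|\le1$. On this set,
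\[W=z\,c^T(\mathrm{Id}-tG)^{-1}\delta+O(\epsilon^2).\]
Modulo $M$, the exponents of the first term lie between $1$ and $M-d_1+4m<M$. By Cauchy's estimates there is an integer $C\geq1$ such that $|V^0_N|,|W_N|\le C\sigma^N$ for all $N$, and
\begin{equation}\label{e:cauchy}
|V_N^0-a_n(t)|\le C\epsilon\sigma^N,\qquad|W_N|\le C\epsilon^2\sigma^N\qquad\text{for }N=Mn.
\end{equation}

Clearly $W_0=0$. We claim that $W_M=\epsilon^2$. Modulo $z^{M+1}$ we have $W\equiv z\,g^T\delta\,(1+h^T\delta)$, since $G=O(z^M)$ and $2d_1>M$. The term $z\,g^T\delta$ has degree less than $M$. The exponents in $z\,g_ih_j\delta_i\delta_j$ have the form $M+d_j-d_i+l'-l$ with $0\le l,l'\le8m$. Such an exponent equals $M$ only if $i=j$ and $l=l'$. Hence $W_M=\sum_{i,l}(\delta_i^2)_l/(l+1)=\epsilon^2$.

Choose $\nu\ge\sigma^2$ with $C\sum_{j\ge1}\sigma^{(j+1)M}\nu^{-jM}\le\frac12$, and put $\lambda=C^2\nu^M$. For $N=Mn>0$ and $\theta=C\epsilon\sigma^N$, the bounds \eqref{e:cauchy} give
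\[V_N=V_N^0+\lambda\sum_{j=1}^nW_{jM}\nu^{N-jM}\ \ge\ a_n(t)-\theta+\tfrac12\theta^2\ \ge\ a_n(t)-\tfrac12.\]
If $P$ has no zero, this is at least $\frac12$. Also $V_0=1$. Finally, $|V_N|\le C'\nu^N$ for all $N$ and a computable $C'$. Add an independent block that outputs $(C'+1)\nu^N$ when $M\nmid N$, and $0$ otherwise. This gives (2), and preserves (1) and (3).
\end{proof}

\subsection{From a free block to a ball}

\begin{lem}\label{l:pin}
From the system of Lemma~\ref{l:block} one can compute a family as in Theorem~\ref{t:ball}, with two more dimensions and $\psi\le\frac12$, such that:
\begin{enumerate}
\item every sequence $U(Y)$ with all $y_{ij}\in[0,2\psi]$ belongs to the family;
\item for every sequence $u$ of the family there is such a $Y$ with $u_N\ge U_N(Y)-\frac14$ for all $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma$ be an integer exceeding the spectral radius of $A$. By Lemma~\ref{l:block}(3) we can choose integers $\mu>\sigma+1$ and $\rho>\mu+2$ such that
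\[f^T(\mu-A)^{-1}e_i\ne0\quad(i\in I),\qquad e_j^T(\rho-A)^{-1}x\ne0\quad(j\in J).\]
Put $A'=A\oplus(\mu)\oplus(\rho)$, $x'=(x,1,0)$ and $f'=(f,0,1)$. The mode $\mu$ is thus excited but not observed, and the mode $\rho$ is observed but not excited. Let $p$ be the basis vector of the mode $\mu$, and $w$ the coordinate functional of the mode $\rho$. Define
\[y=\lim_{\zeta\to\rho}(\zeta-A')^{-1}x',\qquad \phi=\lim_{\zeta\to\mu}f'^T(\zeta-A')^{-1}.\]
Both limits exist. We have $\phi_i\ne0$ for $i\in I$, and $y_j\ne0$ for $j\in J$.

\emph{A generic basis.} We change the basis, keeping the basis vectors $e_i$ for $i\in I$ and the coordinate functionals $e_j^T$ for $j\in J$. This preserves the meaning of the block $Y$, the values $\phi_i$ and $y_j$ above, and the equalities $w_i=0$ for $i\in I$ and $p_j=0$ for $j\in J$.

Let $H$ be the common kernel of the retained functionals. Such a basis is obtained by completing $(e_i)_{i\in I}$ to a basis of $H$, and adding arbitrary elements of $H$ to the $e_j$ with $j\in J$. For a generic rational choice,
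\begin{equation}\label{e:gen}
w_i\ne0\ \ (i\notin I),\qquad p_j\ne0\ \ (j\notin J),\qquad y_j\neq0\ \ (\text{all }j).
\end{equation}
Indeed, each condition is Zariski open, and each can be met. For the first, $w$ does not vanish on $H$. For the second, $p$ lies in $H$ but not in the span of $(e_i)_{i\in I}$. For the third, $y\notin H$.

\emph{Perturbation.} Write a small perturbation as $\Delta=\Delta_1+\Delta_2+\Delta_3$. Here $\Delta_1$ is supported on $I\times J$, where it equals $Y$. The part $\Delta_2$ is supported on the remaining entries of the rows $I$, and $\Delta_3$ on the other rows. The matrix $A'+\Delta$ has simple real eigenvalues $\rho_\Delta$ and $\mu_\Delta$ within distance $1$ of $\rho$ and $\mu$. Its other eigenvalues have modulus less than $\sigma$. Hence
\[u_N(\Delta):=f'^T(A'+\Delta)^Nx'=\gamma(\Delta)\rho_\Delta^N+\gamma'(\Delta)\mu_\Delta^N+r_N(\Delta),\]
where $\gamma,\gamma'$ are analytic and semialgebraic. Integrating the resolvent over the circle of radius $\sigma$ gives $|r_N(\Delta)-r_N(\Delta_1)|\le C\sigma^N\|\Delta_2+\Delta_3\|$.

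If $\Delta_3=0$, then $w$ is still a left eigenvector and $w(x')=0$, so $\gamma(\Delta)=0$. If also $\Delta_2=0$, then $p$ is still an eigenvector and $f'^Tp=0$, so $\gamma'(\Delta)=0$. Moreover $r_N(\Delta_1)=U_N(Y)$.

The first-order term of $f'^T(\zeta-A'-\Delta)^{-1}x'$ is $f'^T(\zeta-A')^{-1}\Delta(\zeta-A')^{-1}x'$. Taking residues at $\rho$ and $\mu$ gives
\[\frac{\partial\gamma}{\partial\Delta_{ij}}(0)=w_iy_j,\qquad\frac{\partial\gamma'}{\partial\Delta_{ij}}(0)=\phi_ip_j.\]
By \eqref{e:gen}, the first is non-zero for the entries of $\Delta_3$, and the second for the entries of $\Delta_2$. Restrict each such entry to $[0,2\psi]$ or to $[-2\psi,0]$, according to the sign of its derivative. Restrict the entries of $\Delta_1$ to $[0,2\psi]$. The matrices $A'+\Delta$ then form a ball of radius $\psi$, and (1) holds.

By the mean value theorem there are $c,C>0$ such that, for all small $\psi$,
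\[\gamma(\Delta)\ge c\|\Delta_3\|,\qquad\gamma'(\Delta)\ge c\|\Delta_2\|-C\|\Delta_3\|.\]
Therefore
\[u_N(\Delta)-U_N(Y)\ge\|\Delta_3\|\big(c(\rho-1)^N-C(\mu+1)^N-C\sigma^N\big)+\|\Delta_2\|\big(c(\mu-1)^N-C\sigma^N\big).\]
Both brackets are non-negative beyond a computable index that does not depend on $\psi$. A small enough $\psi$ makes the right-hand side at least $-\frac14$ at the finitely many earlier indices.
\end{proof}

If $P$ has no zero, all terms in the ball are at least $\frac14$. Otherwise the matrices with $Y=t\,\mathrm{Id}$ and $t\in[0,2\psi]$ make the family sign-changing, by Proposition~\ref{p:one}. This proves Theorem~\ref{t:ball}.

\section{Proof of Theorem~\ref{t:ell}}\label{s:ell}

\subsection{Intuition}
The coefficients of the recurrence for $F(\alpha)$ trace out a torus, which is far from convex. We place this torus on a sphere. We then add a large term that is affine on the enclosed ball and, at time $N$, vanishes at a single point of the torus. Only that point can matter at time $N$. Kronecker's theorem lets it run through all candidate solutions. Finally, we add a dominant root and inflate the ball to a full-dimensional ellipsoid. The coefficient of the new root is non-negative on the ellipsoid and vanishes on the sphere.

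In this section we apply Section~\ref{s:test} with $m=r$, $Q=P^{\rm h}$, $D=d$ and $e=1$. Then $F_n(\alpha)$ is a linear combination of the sequences $n^l$ and $n^l\cos n\alpha_j$ with $l<\mu:=2d+3$. If $P$ has no zero, then $F_n(\alpha)\ge0$ for all $n$ and $\alpha$. All dimensions and degrees below depend only on $r$ and $d$.

\subsection{Placing the test on a sphere}

\begin{lem}\label{l:sphere}
One can compute integers $R,L\geq1$, a trigonometric polynomial map $q:\R^{r+1}\to\R^{2R}$, and LRS $w(p)$ for $p\in\R^{2R}$, such that:
\begin{enumerate}
\item $|q(\alpha)|^2=R$ for all $\alpha$;
\item the initial values and the characteristic polynomial $\Theta_p$ of $w(p)$ are affine in $p$;
\item the map $p\mapsto\Theta_p$ is injective, and $\Theta_p(0)=\pm1$ is constant;
\item $w_{Ln+L-1}(q(\alpha))=F_n(\alpha)$, and all other terms of $w(q(\alpha))$ are $0$.
\end{enumerate}
\end{lem}

\begin{proof}
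Put $M_j=(2\mu+1)^{j+1}$ and $d_j=\mu M_j$ for $0\le j\le r$. The sequence $F(\alpha)$ is annihilated by
\[\Omega_\alpha(X)=(X-1)^\mu\prod_{j=0}^r\big(X^{2M_j}-2\cos(M_j\alpha_j)X^{M_j}+1\big)^\mu .\]
Expansions in base $2\mu+1$ are unique. So the non-zero coefficients of $\Omega_\alpha$ are the products of one coefficient from each of the $r+2$ displayed powers. The coefficients of the $j$th power in the product have degree at most $d_j$ in $\alpha_j$. They include $1$, and they include the middle coefficient $f_j$, whose top term is a non-zero multiple of $\cos d_j\alpha_j$.

Let $l'=\deg\Omega_\alpha$. Choose $E\ge\max_jd_j$ such that $F_0,\dots,F_{l'-1}$ have degree at most $E$ in each variable. Let $b_1,\dots,b_{L-2}$ be a basis of the trigonometric polynomials of degree at most $E$ in each variable. Put
\[\Theta^\alpha(X)=\Big(X^{L-1}+\sum_{i=1}^{L-2}b_i(\alpha)X^i+1\Big)\Omega_\alpha(X^L).\]
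Its coefficients are the products of a coefficient of the first factor and a coefficient of $\Omega_\alpha$.

In the single variable $\alpha_j$, the trigonometric polynomials of degree at most $E$, together with their multiples by $f_j$, span those of degree at most $E+d_j$. This follows by induction on the degree, comparing top terms. Taking tensor products, the coefficients of $\Theta^\alpha$ span exactly the space $\mathcal W$ of trigonometric polynomials of degree at most $E+d_j$ in each $\alpha_j$.

Let $q$ list $\cos\langle\nu,\alpha\rangle$ and $\sin\langle\nu,\alpha\rangle$ for one $\nu$ from each pair $\pm\nu\neq0$ with all $|\nu_j|\le E+d_j$. Let $R$ be the number of such pairs. Then (1) holds, and every element of $\mathcal W$ is an affine function of $q$ in exactly one way. This defines $\Theta_p$, with $\Theta_{q(\alpha)}=\Theta^\alpha$. Each coordinate of $q$ is a linear combination of the coefficients of $\Theta^\alpha$. By uniqueness, the corresponding coordinate of $p$ is the same combination of the coefficients of $\Theta_p$. This gives (3).

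The sequence prescribed in (4) is annihilated by $\Theta^\alpha$, which has degree $Ll'+L-1$. Its first $Ll'+L-1$ terms are among $0,F_0,\dots,F_{l'-1}$, and these lie in $\mathcal W$. They define the initial values of $w(p)$.
\end{proof}

\subsection{Selecting one point of the sphere at each step}
Let $\B=\{p:|p|^2\le R\}$ and $\B'=\{p:|p|^2\le2R\}$.

\begin{lem}\label{l:select}
One can compute integers $\sigma\ge3$ and $\rho=\sigma^2+1$, and LRS $u(p)$ of order $\kappa$. Their characteristic polynomials $\chi_p$ are affine and injective in $p$, with $\chi_p(0)$ a non-zero constant. Moreover:
\begin{enumerate}
\item for $p\in\B'$, the companion matrix of $\chi_p$ has norm less than $\sigma-1$;
\item on $\B'$, the functions $u_0,\dots,u_{\kappa-1}$, $u_\kappa-|p|^2$ and $\sum_Nu_N\rho^{-N}$ are affine;
\item if $P$ has no zero, then $u_N(p)\ge\frac32$ for all $N$ and all $p\in\B$;
\item if $P$ has a zero, then for infinitely many $N$, $u_N$ takes both signs on the sphere $|p|^2=R$.
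\end{enumerate}
\end{lem}

\begin{proof}
\emph{The selected points.} Take Gaussian primes $g_0,\dots,g_r$ above distinct rational primes congruent to $1$ modulo $4$, and put $\varphi_j=\arg g_j$. By unique factorisation, $\pi,\varphi_0,\dots,\varphi_r$ are linearly independent over $\Q$. Define
\[\alpha_j(N)=2\arctan\frac{\tan N\varphi_j}{N+1},\qquad q_N=q(\alpha(N)).\]
Then $e^{i\alpha_j(N)}=\omega_j^2/|\omega_j|^2$, where $\omega_j=(N+1)\operatorname{Re}g_j^N+i\operatorname{Im}g_j^N$ is a non-zero Gaussian integer. Put $D_N=\prod_j|\omega_j|^{2(E+d_j)}\ge1$. Then $D_N$ and the coordinates of $D_Nq_N$ are integer LRS in $N$.

\emph{A quadratic term.} Let $l=\deg\Theta_p$. The coefficient vector of the recurrence $\Theta_p$ has the form $\mathbf a+Tp$, with $T$ injective. Let $y(p)$ satisfy this recurrence, with initial configuration $T(T^TT)^{-1}p$. Then $y_l(p)-|p|^2$ is linear in $p$. By \eqref{e:lip} there are integers $C,\tau\ge1$ such that, for $p,p'\in\B$,
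\[|w_n(p)|,|y_n(p)|\le C\tau^n,\qquad|w_n(p)-w_n(p')|\le C\tau^n|p-p'|.\]

\emph{The sequences.} Choose a monic $\chi^0\in\Z[X]$ with $\chi^0(0)\ne0$, of degree $K$ divisible by $4$, that annihilates the following sequences: the constants, $\tau^{2N}D_N$, the coordinates of $\tau^{2N}D_Nq_N$, and $\tau^N$ times any sequence of period $4$. Put
\[M=K+4,\qquad\chi_p(X)=\chi^0(X)\Theta_p(X^M),\qquad\kappa=Ml+K.\]
Choose $\sigma$ to satisfy (1). This fixes $\rho$. Define $z(p)$ by
\[(z_{Mn+K},\,z_{Mn+K+1},\,z_{Mn+K+2},\,z_{Mn+K+3})=(y_n,\,-\rho y_n,\,w_n,\,-\rho w_n),\]
all other terms being $0$. Finally put $u(p)=v(p)+z(p)$, where
\[v_N(p)=2+C^2\tau^{2N}D_N\big(R-\langle q_N,p\rangle\big)+\rho C\tau^N\,[N\not\equiv2\bmod4].\]
Both $v(p)$ and $z(p)$ are annihilated by $\chi_p$.

\emph{Property (2).} The terms of $v$ are affine in $p$. The terms $z_N$ with $N<\kappa$ involve only initial values of $y$ and $w$, and $z_\kappa=y_l$. The series $\sum v_N\rho^{-N}$ and $\sum z_N\rho^{-N}$ converge absolutely by (1). The first is affine in $p$. Its coefficients are rational, being values of rational generating functions. The terms of the second cancel in pairs.

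\emph{Property (3).} For $p\in\B$ we have $R-\langle q_N,p\rangle\ge\frac12|p-q_N|^2$. If $N\not\equiv2\bmod4$, or if $z_N=0$, then $u_N(p)\ge2$. Otherwise $N=Mn+K+2$. With $\theta=C\tau^N|p-q_N|$ we get
\[u_N(p)\ge2+\tfrac12\theta^2-\theta+w_n(q_N)\ge\tfrac32,\]
since $w_n(q_N)\geq0$ by Lemma~\ref{l:sphere}(4).

\emph{Property (4).} Let $(k_1,\dots,k_r)$ be a zero of $P$, and put $k_0=1$. For $N=M(Ln+L-1)+K+2$ we have
\[u_N(q_N)=2+F_n(\alpha(N)),\qquad u_N(-q_N)\ge2+2RC^2\tau^{2N}-C\tau^N>0.\]
By Theorem~\ref{t:kro}, let $n\to\infty$ along a subsequence on which $\tan N\varphi_j\to\pi MLk_j$ for all $j$. Then $n\alpha_j(N)\to2\pi k_j$. So the vector $x$ of Section~\ref{s:test} stays bounded, and $\Phi\to0$. By Lemma~\ref{l:test}(2), eventually $u_N(q_N)<-1$.
\end{proof}

\subsection{Inflating the ball}

\begin{lem}\label{l:inflate}
One can compute a rational ellipsoid $\mathcal E$ of instances of order $\kappa+1$, all with $a_0\ne0$, such that:
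\begin{enumerate}
\item every sequence $u(p)$ with $|p|^2=R$ is the sequence of an instance in $\mathcal E$;
\item for every $s\in\mathcal E$ there is $p\in\B$ with $u_N(s)\ge u_N(p)-1$ for all $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\iota(p)$ be the instance with characteristic polynomial $(X-\rho)\chi_p$ and initial values
\[u_0(p),\ \dots,\ u_{\kappa-1}(p),\ u_\kappa(p)+R-|p|^2.\]
The map $\iota$ is affine and injective. For $|p|^2=R$, the sequence of $\iota(p)$ is $u(p)$.

\emph{Separating the dominant root.} Let $\mathcal U$ be the closed $\delta$-neighbourhood of $\iota(\B')$, which is convex. For small $\delta$, every $s\in\mathcal U$ has $a_0\ne0$, and its characteristic polynomial factors as $(X-\rho_s)\chi_s$. Here $\rho_s\ge\sigma^2$, and the companion matrix of $\chi_s$ has norm at most $\sigma-1$. The root $\rho_s$ is simple, so both factors are analytic and semialgebraic in $s$.

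Let $\hat u(s)$ be the LRS with characteristic polynomial $\chi_s$ and the same first $\kappa$ terms as $u(s)$. Let $f(s)$ satisfy the recurrence of $s$, with initial values $0,\dots,0,1$. Then
\begin{equation}\label{e:split}
u(s)=\hat u(s)+g(s)f(s),\qquad g(s)=\big(\chi_s(\Sh)u(s)\big)_0 .
\end{equation}
In particular $\hat u(\iota(p))=u(p)$ and $g(\iota(p))=R-|p|^2$.

We have $f_{\kappa+N}(s)=\sum_{i=0}^Nh_i\rho_s^{N-i}$, where $h_i$ is term $\kappa-1+i$ of the solution of $\chi_s$ with initial values $0,\dots,0,1$. Thus $h_0=1$ and $|h_i|\le\sigma^i$. Since $\rho_s\ge\sigma^2\ge3\sigma$, it follows that
\begin{equation}\label{e:imp}
f_{\kappa+N}(s)\ge\tfrac12\sigma^{2N}.
\end{equation}

\emph{The differential of $g$ at $\iota(p)$ is affine in $p$.} Consider a variation $\dot H$ of the characteristic polynomial, of degree at most $\kappa$, and a variation $\dot{\mathbf c}$ of the initial values. Differentiating the factorisation gives $\dot H=(X-\rho)\dot\chi-\dot\rho\chi_p$, with $\deg\dot\chi<\kappa$. Since $\chi_p$ annihilates $u(p)$, we get
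\[\dot H(\Sh)u(p)=(\Sh-\rho)\dot\chi(\Sh)u(p).\]
Multiply term $N$ by $\rho^{-N-1}$ and sum over $N$. The right-hand side telescopes to $-(\dot\chi(\Sh)u(p))_0$. Therefore
\[\dot g=\big(\chi_p(\Sh)\dot{\mathbf c}\big)_0+\big(\dot\chi(\Sh)u(p)\big)_0
=\big(\chi_p(\Sh)\dot{\mathbf c}\big)_0-\sum_{N\ge0}\rho^{-N-1}\big(\dot H(\Sh)u(p)\big)_N .\]
For $i\le\kappa$, the sum $\sum_N\rho^{-N}u_{N+i}(p)$ is affine in $p$, by Lemma~\ref{l:select}(2). Hence so is $\dot g$.

\emph{The ellipsoid.} Write each instance uniquely as $s=\iota(p)+\zeta$, with $\zeta$ orthogonal to the affine subspace $\iota(\R^{2R})$. Let $\ell(p,\zeta)$ be the differential of $g$ at $\iota(p)$ applied to $\zeta$. It has rational coefficients, is linear in $\zeta$, and extends affinely to all $p$. For an integer $\Lambda$ put
\[\mathcal E=\{\iota(p)+\zeta:\ |p|^2-\ell(p,\zeta)+\Lambda|\zeta|^2\le R\}.\]
For large $\Lambda$, the quadratic part of this inequality is positive definite, and $\iota(0)$ satisfies it strictly. So $\mathcal E$ is a rational ellipsoid. It contains $\iota(\B)$, which gives (1). As $\Lambda$ grows, $\mathcal E$ decreases to $\iota(\B)$. We may thus assume that $p\in\B'$ and $|\zeta|\le\delta$ on $\mathcal E$.

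Below, $C_1$ and $C_2$ do not depend on $\Lambda$. For $s\in\mathcal E$, Taylor's theorem gives
\[g(s)\ge R-|p|^2+\ell(p,\zeta)-C_1|\zeta|^2\ge(\Lambda-C_1)|\zeta|^2.\]
Also $|p|^2\le R+O(|\zeta|)$. So the point $p^*$ of $\B$ nearest to $p$ satisfies $|s-\iota(p^*)|=O(|\zeta|)$. By \eqref{e:lip},
\[|\hat u_N(s)-u_N(p^*)|\le C_2\sigma^N|\zeta|.\]
For $N<\kappa$ we have $u_N(s)=\hat u_N(s)$, and this error is at most $1$ once $\Lambda$ is large. For $N\ge\kappa$, put $\theta=\sigma^N|\zeta|$. Then \eqref{e:split} and \eqref{e:imp} give
\[u_N(s)-u_N(p^*)\ge\frac{\Lambda-C_1}{2\sigma^{2\kappa}}\,\theta^2-C_2\theta\ \ge\ -\frac{C_2^2\sigma^{2\kappa}}{2(\Lambda-C_1)}.\]
This is at least $-1$ for a computable $\Lambda$, uniformly in $N$.
\end{proof}

By Lemmas~\ref{l:select} and \ref{l:inflate}, all terms on $\mathcal E$ are at least $\frac12$ if $P$ has no zero. Otherwise the family is sign-changing. This proves Theorem~\ref{t:ell}.

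\section{Conclusion}\label{s:con}

We have shown that the robust Skolem and positivity problems are undecidable once the recurrence is uncertain. The reason is that an uncertain characteristic root carries an integer unknown, namely its number of turns. A single uncertain parameter already supplies enough such unknowns. Convexity of the neighbourhood does not help, and neither does full dimension.

Several questions remain. Our orders are very large, and we have not tried to reduce them. Our ellipsoids are very elongated, and we do not know whether Theorem~\ref{t:ell} holds for Euclidean balls. We have not treated non-uniform ultimate positivity. Finally, our reductions need the roots to move. They leave open the decidability of the exact problems, and of the robust problems of \cite{ABGV} in which the recurrence is known exactly.

\end{document}
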